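\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fe}{\mathfrak e}
\newcommand{\al}{\alpha}
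\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\ld}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[GWP of 2-$d$ stochastic viscous NLW for all powers]{Global well-posedness of the two-dimensional stochastic viscous nonlinear wave equations for all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing viscous wave equation on $\T^2$ with nonlinearity $|u|^{p-1}u$ and additive forcing $D^\al\xi$, where $\xi$ is space-time white noise. We prove pathwise global well-posedness for every $p>1$ and every $\al<\frac12$, which is the whole range in which solutions are functions. For every odd $p\ge3$, we also prove pathwise global well-posedness of the Wick-renormalized equation when $\frac12\le\al<\frac12+\frac1{2p}$. The proof shows that, on average, the noise removes energy from large oscillations of the solution.
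\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Viscous nonlinear wave equations}

The subject of this paper is the stochastic viscous nonlinear wave equation (SvNLW) on $\T^2=(\R/\Z)^2$:
\begin{equation}\label{SvNLW}
\begin{cases}
\dt^2u+(1-\Delta)u+D\dt u+|u|^{p-1}u=D^\al\xi,\\
(u,\dt u)|_{t=0}=(u_0,u_1)\in\cH^s:=H^s(\T^2)\times H^{s-1}(\T^2).
\end{cases}
\end{equation}
Here $p>1$, $D=\sqrt{-\Delta}$, and $\xi$ is space-time white noise. If $\al\le0$, the symbol of $D^\al$ at frequency zero may be given any real value.

Kuan and \v Cani\'c \cite{KC1} introduced the viscous wave equation to model a membrane interacting with a viscous fluid. Random data are studied in \cite{KC1,KOC}, and multiplicative noise in \cite{KC2}. Scaling, together with the requirement that $u$ be a function, leads to the regularity
\[
s_{\rm crit}=\max\Big(1-\frac2{p-1},0\Big).
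\]
For ill-posedness below the scaling regularity, see \cite{KC1,dRO}.

The solution of the linear equation with forcing $D^\al\xi$ is a function exactly when $\al<\frac12$. In this range, Liu \cite{Liu} proved local well-posedness of \eqref{SvNLW} for all $p>1$. Building on energy estimates from \cite{BT,OP,Lat}, he proved pathwise global well-posedness when
\begin{equation}\label{old}
\al<\min\Big(\frac12,\frac2{p-1}-\frac12\Big),\qquad s>1-\frac2p,\qquad s\ge0.
\end{equation}
For instance, white noise ($\al=0$) is covered only if $p<5$. At $\al=\frac12$ the equation must be renormalized. There, Liu and Oh \cite{LO} proved pathwise global well-posedness for $p=3$. For odd $p\ge5$ they obtained global solutions for Gaussian random data from the invariance of the Gibbs measure, and left the pathwise problem open \cite[Remark 1.6]{LO}. To our knowledge, these results have not been improved since.

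\subsection{Main results}

Let $\cL=\dt^2+D\dt+1-\Delta$ and $F(u)=|u|^{p-1}u$. The stochastic convolution is
\begin{equation}\label{Psi}
\Psi(t)=\int_0^tS(t-t')D^\al\xi(dt'),\qquad
S(t)=e^{-tD/2}\,\frac{\sin\big(t\sqrt{1-3\Delta/4}\big)}{\sqrt{1-3\Delta/4}}.
\end{equation}
Following \cite{McK,Bou,DPD}, we write $u=\Psi+v$ and solve, in Duhamel form,
\begin{equation}\label{veq}
\cL v+\cN(v)=0,\qquad \vec v(0)=(u_0,u_1),\qquad\text{where }\vec v=(v,\dt v).
\end{equation}
We consider two cases.
\begin{itemize}
\item The \emph{regular case}: $p>1$, $\al<\frac12$, and $\cN(v)=F(v+\Psi)$.
\item The \emph{singular case}: $p\ge3$ is odd, $\frac12\le\al<\frac12+\frac1{2p}$, and
$\cN(v)=\sum_{k=0}^p\binom pk\wick{\Psi^k}\,v^{p-k}$, where $\wick{\Psi^k}$ are the Wick powers of $\Psi$.
\end{itemize}

Our first result removes all dependence of the admissible noise on $p$.

\begin{theorem}\label{THM:1}
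Let $p>1$, $\al<\frac12$, and $s_{\rm crit}\le s\le1$, with $(p,s)\ne(3,0)$. Then \eqref{SvNLW} is pathwise globally well-posed in $\cH^s$. More precisely, the following holds almost surely. For every $(u_0,u_1)\in\cH^s$, there is a unique global solution $u=\Psi+v$ with
\[
\vec v\in C([0,\infty);\cH^s)\cap C((0,\infty);\cH^1),
\]
and it depends continuously on the data, locally uniformly in time.
\end{theorem}

Uniqueness holds in the displayed class if $s\ge1-\frac2p$. For smaller $s$, it holds among solutions satisfying also $t^{1-2/p-s}\|v(t)\|_{L^p}\to0$ as $t\to0$. The pair $(p,s)=(3,0)$ has to be excluded, since we prove norm inflation there in Appendix \ref{SEC:A}. These statements on the range of $s$ answer the two questions in \cite[Remark A.7]{Liu}.

Our second result concerns the renormalized equation.

\begin{theorem}\label{THM:2}
Let $p\ge3$ be odd and $\frac12\le\al<\frac12+\frac1{2p}$. Almost surely, for every $(u_0,u_1)\in\cH^1$, the equation \eqref{veq} has a unique solution with $\vec v\in C([0,\infty);\cH^1)$. It depends continuously on the data, locally uniformly in time.
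\end{theorem}

For $\al=\frac12$, this solves the problem left open in \cite{LO}. For $\al>\frac12$, it is new also when $p=3$.

Let us describe the idea of the proof. Where the solution has amplitude $A\gg1$, it oscillates in time with frequency $N=A^{(p-1)/2}$. The viscosity does not damp an oscillation that is constant in space. Meanwhile, the noise at frequencies of order $N$ exchanges energy with such an oscillation at a rate of order $N^{2+2\al}$. Once $\al>\frac2{p-1}$, this rate exceeds the energy density $A^{p+1}$. Its size is then too large for Gronwall's inequality, and we have to determine its sign.

We cover space-time by patches whose diameter is slightly larger than the local period $N^{-1}$. On each patch, either the dissipation is large and absorbs the stochastic terms, or the solution is close to a periodic solution of $a''+F(a)=0$. In the second case, we prove that the equation linearized at $a$ is exponentially stable at each non-zero frequency. Hence, to leading order, the fluctuations around $a$ are an explicit linear function of the noise, and a law of large numbers computes their energy balance. An entropy inequality shows that they dissipate strictly more energy than the noise supplies. This surplus acts as a friction and absorbs the remaining errors.

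Besides the energy identity, we use the multiplier $Du$, which is due to Savostianov and Zelik \cite{SZ}. The function giving the size of the patches is modeled on the auxiliary function of Shen \cite{Shen}. Averaging over fast oscillations at high energy was used for finite chains of oscillators by Hairer and Mattingly \cite{HM} and Hairer \cite{Hai}. The entropy inequality is the second law of thermodynamics for a periodically modulated linear oscillator.

\begin{remark}
(i) The exceptional null set does not depend on the data. The proofs also apply with any non-zero constant in front of the noise, such as the factor $\sqrt2$ in \cite{LO}.

(ii) We do not claim that the bound $\al<\frac12+\frac1{2p}$ is optimal. It describes the range in which $\wick{\Psi^p}$ has regularity above $-\frac12$, so that $v$ has finite energy and dissipation.

(iii) The coefficient of $D\dt u$ is $1$, as in \cite{Liu,LO}. Its value is used in Lemma \ref{LEM:Hill}.
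\end{remark}

\section{Preliminary lemmas}

Functions on a torus are viewed as periodic functions on $\R^2$. We write $B_R$ for the ball of radius $R$ centered at the origin, $\cC^s=B^s_{\infty,\infty}$, and $\av g$ for the mean of a periodic function $g$ of time. A subscript $t$ denotes a time derivative.

\subsection{Sobolev spaces and localization}

We have $\|(gh)(\cdot+y)-gh\|_{L^1}\les|y|^{1/2}\|g\|_{H^{1/2}}\|h\|_{H^{1/2}}$. By the duality between $B^s_{1,1}$ and $\cC^{-s}$, it follows that, on $\T^2$ or $\R^2$,
\begin{equation}\label{prod}
\Big|\int Ggh\,dx\Big|\les\|G\|_{\cC^{-s}}\|g\|_{H^{1/2}}\|h\|_{H^{1/2}},\qquad 0<s<\tfrac12.
\end{equation}
We also use the embedding $W^{1,3/2}\subset H^{1/2}$. Set
\[
\G(g,h)(x)=\frac1{4\pi}\int_{\R^2}\frac{(g(x+y)-g(x))\cdot(h(x+y)-h(x))}{|y|^3}\,dy,\qquad \G(g)=\G(g,g).
\]
Then $\int_{\T^2}\G(g,h)=\int_{\T^2}g\,Dh$. Moreover $\G(F(g),g)\ge0$, because
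\begin{equation}\label{mono}
(F(b)-F(b'))(b-b')\gtrsim(|b|+|b'|)^{p-1}|b-b'|^2\ge|b-b'|^{p+1}.
\end{equation}

Let $L\ge16$ and $B'=B_{L/2}$. A \emph{bump} is a function $\z\in C_c^\infty(B_{L/4})$ with $|\partial^m\z|\les_mL^{-|m|}$ for all $m$. Fix $0\le\varphi\in C_c^\infty(B_{1/8})$ with integral one, and put
\[
\bar g=L^{-2}\int g(x)\varphi(x/L)\,dx,\qquad \wt g=g-\bar g,\qquad [g]^2=\int_{B'}\G(g)\,dx.
\]
On $\R^2$, let $\|g\|_*=\|g\|_{\dot H^{1/2}}+\|g\|_{\dot H^{3/2}}$.

Fix a smooth non-increasing $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $M\ge2$, let
\[
\Pi=\varpi(D),\qquad \varpi(k)=\chi_0(k/M)-\chi_0(Mk).
\]
The kernel of $\Pi$ is bounded in $L^1$ uniformly in $M$.

\begin{lemma}\label{LEM:loc}
Let $\z$ be a bump and let $g$ be periodic. Then
\begin{gather}
L^{-1/2}\|\wt g\|_{H^{1/2}(B')}+\|\z\wt g\|_{\dot H^{1/2}}+L^{1/2}\|\z Dg-D(\z\wt g)\|_{H^{1/2}}\les[g],\label{loc1}\\
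\|\z\wt g\|_*+\|\z Dg\|_{H^{1/2}}\les[g]+[\nb g],\label{loc2}\\
\|D^{1/2}\Pi(\z\wt g)\|_{L^2}\le\Big(\int\z^2\G(g)\,dx\Big)^{1/2}+C_ML^{-1/4}[g].\label{loc3}
\end{gather}
If $\mathcal T$ is convolution with a Schwartz function $\phi$, then
\begin{equation}\label{comm}
\|\mathcal Tg\|_{L^\infty}+\|\mathcal T(\z g)-\z\mathcal Tg\|_{L^2(\R^2)}\les\|g\|_{\cC^{-3/2}},
\end{equation}
with a constant bounded by a Schwartz norm of $\phi$.
\end{lemma}

\begin{proof}
Suppose first that $L=1$. Jensen's inequality gives $\int|\wt g|^2\jb x^{-3}dx\les[g]^2$. Hence $\|\wt g\|_{H^{1/2}(B')}\les[g]$ and $\|\wt g\|_{H^{3/2}(B')}\les[g]+[\nb g]$. Take $\chi\in C_c^\infty(B')$ equal to $1$ on $B_{1/3}$, and write
\[
\z Dg-D(\z\wt g)=(\z D-D\z)(\chi\wt g)+\z D((1-\chi)\wt g).
\]
The commutator is bounded on $H^{1/2}$, because the symbol of $D$ is Lipschitz. The last term is $O([g])$ in $C^1$, because the kernel of $D$ is a multiple of $|y|^{-3}$ away from the origin. Now \eqref{loc1} and \eqref{loc2} follow by dilation.

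For \eqref{loc3}, let $R=L^{1/2}$ and $\dl_yh=h(\cdot+y)-h$. By Plancherel's theorem,
\[
\|D^{1/2}\Pi h\|_{L^2}^2\le\frac1{4\pi}\int_{|y|\le R}\|\dl_yh\|_{L^2}^2\frac{dy}{|y|^3}+\frac{CM}R\|h\|_{\dot H^{1/2}}^2.
\]
Take $h=\z\wt g$. For $|y|\le R$, \eqref{loc1} gives $\|\dl_yh-\z\dl_yg\|_{L^2}\les|y|L^{-1/2}[g]$, and \eqref{loc3} follows.

Finally, the commutator in \eqref{comm}, evaluated at $x$, is the pairing of $g$ with $\phi(x-\cdot)(\z-\z(x))$. This function has $W^{2,1}$-norm $O(L^{-1}\jb{x/L}^{-2})$. The bound on $\mathcal Tg$ follows from $\phi\in W^{2,1}$.
\end{proof}

\subsection{On the stochastic term}

Set $\kk=\frac12-\al$ if $\al>0$. If $\al\le0$, let $\kk$ be any number in $(0,\frac12)$. Thus $0<\kk<\frac12$ in the regular case, and $-\frac1{2p}<\kk\le0$ in the singular case. Let $\Psi_K$, $K=1,2,4,\dots$, be the smooth Littlewood--Paley pieces of $\Psi$ in space. Write
\[
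\Psi=\Theta_0+\dv\Theta,\qquad\Theta_0=\int_{\T^2}\Psi\,dx,\qquad\Theta=\nb\Delta^{-1}(\Psi-\Theta_0).
\]
If $\al>0$, then $\Theta_0=0$ and each $\Psi_K$ has its spectrum in an annulus.

\begin{lemma}\label{LEM:Psi}
Almost surely, the following hold for all $T>0$ and all small $\dl>0$. The constants are uniform in $t,t'\in[0,T]$, $h\in\T^2$, $K,K'$, and space-time multi-indices with $|m|,|m'|\le1$.
\begin{itemize}
\item[(i)] $\|\partial^m\Psi_K(t)\|_{L^\infty}\les K^{|m|-\kk+\dl}$, and $\Theta_0,\Theta\in C^{1+\kk-\dl}([0,T]\times\T^2)$.
\item[(ii)] Let $G(x)=\partial^m\Psi_K(t,x)\,\partial^{m'}\Psi_{K'}(t',x+h)$. For all $\chi\in W^{1,1}(\T^2)$,
\[
\Big|\int\chi\,(G-\E G)\,dx\Big|\les\frac{K^{|m|-\kk+\dl}(K')^{|m'|-\kk+\dl}}{K+K'}\|\chi\|_{W^{1,1}}.
\]
\item[(iii)] In the singular case, $\wick{\Psi^k}\in C([0,T];\cC^{k(\kk-\dl)})$ for $1\le k\le p$.
\end{itemize}
\end{lemma}

\begin{proof}
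For $j=0,1$ and $n\in2\pi\Z^2$, the It\^o isometry gives
\begin{equation}\label{var}
\begin{split}
\E|\dt^j\widehat\Psi(t,n)|^2&\les\jb n^{2j-2-2\kk},\\
\E|\dt^j\widehat\Psi(t,n)-\dt^j\widehat\Psi(t',n)|^2&\les\jb n^{2j-2-2\kk}\min(1,\jb n|t-t'|).
\end{split}
\end{equation}
We use a standard consequence of hypercontractivity and Kolmogorov's criterion. Let $X_z$ be a field in a fixed Wiener chaos, indexed by a cube, such that $\|X_z\|_{L^2(\Omega)}\le1$ and $\|X_z-X_{z'}\|_{L^2(\Omega)}\le R|z-z'|^{1/2}$ with $R\ge1$. Then $\E\sup_z|X_z|\les_{\dl'}R^{\dl'}$ for every $\dl'>0$. In each application below, $R$ is a fixed power of the dyadic frequencies involved. Summing over these frequencies with a small negative power as a weight gives almost sure bounds.

The first bound in (i) follows in this way from \eqref{var}. It implies the second claim if $\kk\le0$. If $0<\kk<\frac12$, then by \eqref{var} the first derivatives of $\Theta_0$ and $\Theta$ have increments $O(|z-z'|^\kk)$ in $L^2(\Omega)$, and Kolmogorov's criterion applies.

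For (ii), consider $(1-\Delta)^{-1}(G-\E G)$ and its gradient as fields indexed by $(t,t',x,h)$. They lie in the second chaos. By Wick's formula, their variances are at most a constant times
\[
K^{2|m|-2-2\kk}(K')^{2|m'|-2-2\kk}\sum_{\jb n\sim K,\ \jb{n'}\sim K'}\jb{n+n'}^{-2}.
\]
The sum is $O\big((KK')^2(K+K')^{-2}\log(K+K')\big)$. We obtain uniform bounds for these fields, and (ii) follows by integrating by parts once.

For (iii), Wick's formula and \eqref{var} bound the variance of the $n$th Fourier coefficient of $\wick{\Psi^k}$ by $C\jb n^{-2-2k\kk+\dl}$, since $k|\kk|<1$. Time increments gain a small power of $\jb n|t-t'|$. The claim then follows as in \cite[Proposition 2.1]{GKO}.
\end{proof}

We also note that, for $\al>0$, the It\^o isometry gives
\begin{equation}\label{dvar}
0\le\dt\,\E|\widehat\Psi(t,n)|^2\le|n|^{2\al}e^{-|n|t}.
\end{equation}

\subsection{Linear estimates around a periodic orbit}

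Let $p\ge3$. Let $a$ be a non-zero solution of $a''+F(a)=0$, and put $V=F'(a)=p|a|^{p-1}$. This is a non-constant periodic function. For $k>0$, let $G(t,s,k)$ be the solution of
\begin{equation}\label{Hill}
y''+ky'+(k^2+V)y=0,\qquad y(s)=0,\quad y'(s)=1.
\end{equation}

\begin{lemma}\label{LEM:Hill}
Let $k$ and the energy of $a$ range over compact subsets of $(0,\infty)$. There is $c>0$ such that
$|\partial_k^m\dt^jG(t,s,k)|\les_me^{-c(t-s)}$ for $t\ge s$, $j=0,1$, and $m\ge0$.
\end{lemma}

\begin{proof}
It suffices to prove exponential decay of all solutions for each fixed $a$ and $k$. Indeed, the monodromy matrix then has spectral radius less than one, and uniformity follows by compactness. By Duhamel's formula, derivatives in $k$ cost only powers of $1+t-s$.

By scaling, assume that $(a')^2+\beta|a|^{p+1}=1$, where $\beta=\frac2{p+1}\le\frac12$. Let $a_*=\max|a|$ and $\omega=\frac{\sqrt3}2k$. The function $Y=e^{kt/2}y$ solves $Y''+(\omega^2+V)Y=0$. We must show that its exponential growth rate is less than $k/2=\omega/\sqrt3$.

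Suppose first that $\omega^2a_*^2\ge\frac1{2\beta}$. Then $\max V=p/(\beta a_*^2)\le2p\omega^2$. The logarithmic derivative of $(Y')^2+(\omega^2+V)Y^2$ is at most $(V')_+/(\omega^2+V)$. Hence this quantity grows by a factor of at most $1+2p$ in one period of $V$. That period is at least $2a_*$, since $|a'|\le1$. Using $\log x\le\frac2e\sqrt x$, we bound the growth rate of $Y$ by
\[
\frac{\log(1+2p)}{4a_*}\le\frac{\omega\log(2(p+1))}{2\sqrt{p+1}}\le\frac{\sqrt2}e\,\omega<\frac\omega{\sqrt3}.
\]

Suppose now that $\omega^2a_*^2\le\frac1{2\beta}$. Put $b=\omega\beta a$, so that $b^2\le\beta/2$, and set
\[
x_1=\omega(a'Y-\beta aY'),\qquad x_2=a'Y'-a''Y.
\]
Since $(a')^2-\beta aa''=1$, this periodic change of variables is invertible, and $\omega Y=a'x_1+bx_2$. From $a'''=-Va'$, $Va=-pa''$, and $p\beta=2-\beta$, we obtain
\[
\begin{pmatrix}x_1\\x_2\end{pmatrix}'=\omega\begin{pmatrix}0&1\\-1&0\end{pmatrix}H\begin{pmatrix}x_1\\x_2\end{pmatrix},\qquad
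H=\begin{pmatrix}(a')^2&a'b\\a'b&1-\beta+b^2\end{pmatrix}.
\]
Only the trace-free part of $H$ changes $|(x_1,x_2)|$. Thus the growth rate is at most $\frac\omega2\sup\Lambda$, where $\Lambda$ is the gap between the eigenvalues of $H$:
\[
\Lambda^2=\big((a')^2-1+\beta\big)^2+2b^2\big((a')^2+1-\beta\big)+b^4.
\]
This expression increases with $b^2$ and is convex in $(a')^2\in[0,1]$. Therefore
$\Lambda^2\le\max(1,2\beta+\beta^2/4)\le\frac{17}{16}<\frac43$, as required.
\end{proof}

Let $B$ be a two-sided real Brownian motion. Let $X_0$ be the stationary solution of $X_0''+kX_0'+k^2X_0=k^\al\dot B$, and put
\begin{equation}\label{defj}
Y(t)=-\int_{-\infty}^tG(t,s,k)V(s)X_0(s)\,ds,\qquad
j(t,k)=\E\big[k(Y')^2-VYX_0'\big](t).
\end{equation}
The function $j$ is periodic in $t$ and depends continuously on $(t,k,a)$. Its first term will represent dissipation, and its second term the work done by the noise.

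\begin{lemma}\label{LEM:fric}
For every $k>0$, we have $\av j(\cdot,k)>0$.
\end{lemma}

\begin{proof}
The process $X=X_0+Y$ solves $X''+kX'+(k^2+V)X=k^\al\dot B$, so that $X(t)=k^\al\int_{-\infty}^tG(t,s,k)\,dB(s)$. The covariance matrix $\Sigma$ of $(X,X')$ is periodic. It is positive definite, because $G(t,\cdot,k)$ and $\dt G(t,\cdot,k)$ are linearly independent. It\^o's formula gives
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma_{11}'=2\Sigma_{12},\qquad
\Sigma_{12}'=\Sigma_{22}-k\Sigma_{12}-(k^2+V)\Sigma_{11},\\
\Sigma_{22}'=-2k\Sigma_{22}-2(k^2+V)\Sigma_{12}+k^{2\al}.
\end{gathered}
\end{equation}
Multiply the equation for $Y$ by $Y'$ and average. This gives $k\av\E(Y')^2=-\av(V\,\E XY')$. Since $\E X_0X_0'=0$ and $\av\Sigma_{12}=0$, we find
\[
\av j=-\av(V\Sigma_{12})=k\av\Sigma_{22}-\tfrac12k^{2\al}.
\]
By \eqref{Sigma}, $(\log\det\Sigma)'=-2k+k^{2\al}\Sigma_{11}/\det\Sigma$. Averaging and using Jensen's inequality, we get
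\[
2k^{1-2\al}=\av\frac{\Sigma_{11}}{\det\Sigma}\ge\av\frac1{\Sigma_{22}}\ge\frac1{\av\Sigma_{22}}.
\]
Hence $\av j\ge0$. Equality would force $\Sigma_{12}=0$ and $\Sigma_{22}$ to be constant. By \eqref{Sigma}, $\Sigma_{11}$ and $V$ would then be constant, which is false.
\end{proof}

\section{Local well-posedness of SvNLW}

From now on, we fix a realization of the noise for which Lemma \ref{LEM:Psi} holds.

\begin{proposition}\label{PROP:LWP1}
In both cases, \eqref{veq} is locally well-posed in $\cH^1$, with uniqueness in $C_t\cH^1$. The solution satisfies $\vec v\in L^2_t\cH^{3/2}$ and $v_{tt}\in L^2_tH^{-1/2}$ locally in time. If its maximal time of existence $T^*$ is finite, then $\|\vec v(t)\|_{\cH^1}\to\infty$ as $t\to T^*$.
\end{proposition}

\begin{proof}
On a time interval of length at most one, \eqref{Psi} and Young's inequality at each frequency give
\[
\|\vec v\|_{C_t\cH^1\cap L^2_t\cH^{3/2}}\les\|\vec v(0)\|_{\cH^1}+\|\cL v\|_{L^2_tH^{-1/2}}.
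\]
The map $\cN:H^1\to H^{-1/2}$ is Lipschitz on bounded sets, locally uniformly in time. In the regular case, this follows from Sobolev's inequality. In the singular case, it follows from \eqref{prod} and Lemma \ref{LEM:Psi}(iii), since $v\mapsto v^k$ is locally Lipschitz from $H^1$ to $W^{1,3/2}$. The contraction principle completes the proof.
\end{proof}

For rough data, we use time-weighted norms in the manner of Weissler \cite{Wei}. Let $b=\max(p,2)$ and $\nu=\max(1-\frac2b-s,0)$. Let $\mathcal Y_T$ be the space of $v\in C((0,T];L^b)$ with finite norm $\sup_tt^\nu\|v(t)\|_{L^b}$. If $\nu>0$, we also require that $t^\nu\|v(t)\|_{L^b}\to0$ as $t\to0$.

\begin{proposition}\label{PROP:LWP2}
In the regular case, let $s_{\rm crit}\le s<1$ and $(p,s)\neq(3,0)$. For data in $\cH^s$, there are $T>0$ and a unique solution $v\in\mathcal Y_T$ of \eqref{veq}. It satisfies $\vec v\in C([0,T];\cH^s)\cap C((0,T];\cH^1)$ and depends continuously on the data.
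\end{proposition}

\begin{proof}
For $0<t\le1$ and $2\le b'<\infty$, we have
\begin{equation}\label{Sch}
\|S(t)\|_{L^1\to L^{b'}}\les t^{2/b'-1},\qquad\|(S(t),\dt S(t))\|_{L^1\to\cH^s}\les t^{-s},
\end{equation}
where $t^{-s}$ is replaced by $\log(2/t)$ if $s=0$. These bounds follow from the Hausdorff--Young inequality, since the symbols of $S(t)$ and $\dt S(t)$ are $O(\min(t,\jb n^{-1})e^{-t|n|/2})$ and $O(e^{-t|n|/2})$.

The solution of the free equation lies in $\mathcal Y_T$, by the embedding $H^{1-2/b}\subset L^b$ and the smoothing of $e^{-tD/2}$. If $\nu>0$, its norm tends to zero with $T$, by density. Moreover,
\[
\|F(v+\Psi)(t)\|_{L^1}\les t^{-p\nu}\big(\|v\|_{\mathcal Y_t}+t^\nu\|\Psi\|_{L^\infty}\big)^p,
\]
and the corresponding difference estimate holds.

If $\nu=0$, then \eqref{Sch} bounds the Duhamel term in $\mathcal Y_T$ and in $C_t\cH^s$ with a positive power of $T$. If $\nu>0$, then $b=p$ and
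\[
\tau:=\tfrac2p-(p-1)\nu=1-s-p\nu=(p-1)s-(p-3)\ge0.
\]
Since $(p,s)\ne(3,0)$, the numbers $s$ and $\tau$ do not both vanish, and so $p\nu<1$. Thus \eqref{Sch} bounds the Duhamel term in both spaces with the factor $T^\tau$, up to a harmless logarithm if $s=0$. We obtain a contraction on a ball in $\mathcal Y_T$, which we take small if $\nu>0$. The same estimates give uniqueness, continuity in $\cH^s$, and continuous dependence.

By \eqref{Sch} with $b'=2p$, the solution is locally bounded on $(0,T]$ with values in $L^{2p}$. Hence $F(v+\Psi)$ is locally bounded in $L^2$. Duhamel's formula started at positive times now gives $\vec v\in C((0,T];\cH^1)$.
\end{proof}

\section{Global well-posedness of SvNLW}

Define the energy
\[
E(v)=\int_{\T^2}\Big(\frac12v_t^2+\frac12|\nb v|^2+\frac12v^2+\frac1{p+1}|v|^{p+1}\Big)dx.
\]
Theorems \ref{THM:1} and \ref{THM:2} follow from Propositions \ref{PROP:LWP1} and \ref{PROP:LWP2}, Gronwall's inequality, and the next estimate.

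\begin{proposition}\label{PROP:E}
Let $0<t_0<t_1<T^*<\infty$, and let $\vec v\in C([t_0,T^*);\cH^1)$ solve $\cL v+\cN(v)=0$. There is $C$ such that, for all $T\in[t_1,T^*)$,
\begin{equation}\label{goal}
E(v)(T)\le C\Big(1+E(v)(t_0)+\int_{t_0}^TE(v)(t)\,dt\Big).
\end{equation}
\end{proposition}

In the regular case with $p\le3$, the argument of \cite{BT,Liu} applies. Since $2p-2\le p+1$, we have
\[
\dt E(v)\le\|v_t\|_{L^2}\|F(v+\Psi)-F(v)\|_{L^2}\les1+E(v).
\]
We therefore assume that $p>3$ in the regular case. If $\al\le0$, we may then choose $\kk\in(0,\frac12)$ so that
\begin{equation}\label{kappa}
\tfrac12<\kk+\tfrac2{p-1}\le1.
\end{equation}

\subsection{A decomposition adapted to the solution}

Let $\theta>0$ be small, depending only on $p$ and $\kk$. With $\kk_+=\max(\kk,0)$, put
\[
q=6p,\qquad\eta=\tfrac18(1-2\kk_+),\qquad\mu=\kk_++\eta<\tfrac12,\qquad\dl=\frac{\eta\theta}{1+\theta}.
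\]
We require that $\dl<\kk$ in the regular case and $p(\dl-\kk)<\frac12$ in the singular case. To a length $r\in(0,1)$ we associate
\begin{equation}\label{scales}
L=r^{-\theta},\qquad N=L/r,\qquad A=N^{\frac2{p-1}},\qquad\eps=A^{-1}N^{-\kk}.
\end{equation}
Then $\eps$ is a negative power of $N$, $N^\dl=L^\eta$, and $r^{\kk-\dl}\le A\eps L^\mu$.

Let $r_0\le\min(t_0,t_1-t_0,\frac1{10})$ be small; it will be chosen last. Implicit constants may depend on $p,\al,\theta,t_0,T^*$, and the noise. They do not depend on $T$, $v$, or $r_0$.

Equip $\cS=[t_0,T]\times\T^2$ with the distance $\max(|t-t'|,|x-x'|)$, and denote its open balls by $Q(z,r)$. Define
\begin{equation}\label{rho}
\rho(z)=\sup\Big\{r\in(0,r_0]:\ \int_{Q(z,r)}|v|^q\le r^3A(r)^q\Big\}.
\end{equation}
The right side of the constraint is a negative power of $r$. Hence $\inf\rho>0$, and the inclusion $Q(z',r)\subset Q(z,r+|z-z'|)$ shows that $\rho$ is $1$-Lipschitz. If $\rho(z)<r_0$, the constraint is an equality at $r=\rho(z)$.

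Choose a maximal family of points $z_i$ such that the balls $Q(z_i,r_i/100)$ are disjoint, where $r_i=\rho(z_i)$. This family is finite, and the balls $Q(z_i,r_i/16)$ cover $\cS$. We call $Q_i=Q(z_i,r_i)$ a \emph{patch} and put $Q_i'=Q(z_i,r_i/2)$. On $Q(z_i,3r_i/4)$ we have $\rho\sim r_i$, so the sets $Q_i'$ have bounded overlap. The sets $Q_i$ with $r_i$ in a fixed dyadic range also have bounded overlap. Therefore
\begin{equation}\label{overlap}
\sum_i\mathbf 1_{Q_i'}\les1,\qquad\sum_iL_i^{-1}\mathbf 1_{Q_i}\les r_0^\theta,
\end{equation}
where $L_i=L(r_i)$. Normalizing standard cutoffs, we obtain smooth functions $\z_i$ supported in $Q(z_i,r_i/8)$ such that
\[
\sum_i\z_i^2=1\text{ on }\cS,\qquad|\partial^m\z_i|\les_mr_i^{-|m|},\qquad\z_i\gtrsim1\text{ on }Q(z_i,r_i/16).
\]

Let $g_{(r)}$ be the space-time convolution of $g$ with an even mollifier of radius $r$, and let $g^\flat=\sum_i\z_i^2g_{(r_i)}$. We move the slowly varying part of $\Psi$ into the unknown by setting
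\begin{gather*}
\Phi=\Theta_0^\flat+\dv\Theta^\flat,\qquad w=v+\Phi,\\
\Xi_0=\Theta_0-\Theta_0^\flat,\qquad\Xi=\Theta-\Theta^\flat,\qquad Z=\Psi-\Phi=\Xi_0+\dv\Xi.
\end{gather*}

\begin{lemma}\label{LEM:Phi}
On $\cS$, we have $|\Xi_0|+|\Xi|\les\rho^{1+\kk-\dl}$, and $|\partial^m\Phi|\les_m\rho^{\kk-\dl-|m|}$ for $|m|\ge1$. In the regular case, $|\Phi|\les1$ and $|\nb_{t,x}\Xi|\les\rho^{\kk-\dl}$. In the singular case, $|\Phi|+|\nb_{t,x}\Theta^\flat|\les\rho^{\kk-\dl}$. Moreover,
\begin{equation}\label{Rbd}
\sup_tE(\Phi)+\|\nb_{t,x}\Phi\|_{L^2_tH^{1/2}}^2+\|\cL\Phi\|_{L^2_tH^{-1/2}}^2\les\cR:=\sum_ir_i^{2(\kk-\dl)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=1+\kk-\dl\in(0,2)\setminus\{1\}$ and $g\in\{\Theta_0,\Theta\}\subset C^\beta$. We have $|\partial^m(g-g_{(r)})|\les r^{\beta-|m|}$ for $|m|<\beta$, and $|\partial^mg_{(r)}|\les r^{\beta-|m|}$ for $|m|>\beta$. Near a point $z$, write $g^\flat=g_{(r)}+\sum_i\z_i^2(g_{(r_i)}-g_{(r)})$ with $r=\rho(z)$. The pointwise bounds follow.

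These bounds give $|\Phi|^2+|\Phi|^{p+1}\les\rho^{-1}$, and hence $E(\Phi)\les\sum_ir_i^2\,r_i^{2\beta-4}=\cR$. For the other two terms, it suffices to bound $h=\partial^mg^\flat$ in $L^2_tH^{1/2}$ for $|m|\le2$. We have $|h|\les\rho^{\beta-2}$ and $|\nb h|\les\rho^{\beta-3}$. Thus, if $\rho(t,x)\le\rho(t,x+y)$,
\[
|h(t,x+y)-h(t,x)|\les\rho(t,x)^{\beta-2}\min\big(1,|y|/\rho(t,x)\big).
\]
By symmetry, $\|h\|_{L^2_tH^{1/2}}^2\les\int_\cS\rho^{2\beta-5}\les\cR$.
\end{proof}

Put $Z_k=Z^k$ in the regular case. In the singular case, put $Z_k=\sum_{l=0}^k\binom kl\wick{\Psi^l}(-\Phi)^{k-l}$, so that $\cN(v)=\sum_{k=0}^pF^{(k)}(w)Z_k/k!$. In both cases, let
\[
R_j=\cN(v)-\sum_{k<j}\frac1{k!}F^{(k)}(w)Z_k,\qquad0\le j\le3.
\]
Then $\cL w+F(w)=\cL\Phi-R_1$. Define the local dissipation and the local work terms by
\begin{gather*}
\cD_i=\int_\cS\z_i^2\,\G(w_t),\qquad\cW_i'=-\int_\cS\z_i^2R_1\,Dw,\\
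\cW_i=-\int_\cS\z_i^2R_1w_t-\int_\cS F'(w)w_t\,\nb(\z_i^2)\cdot\Xi.
\end{gather*}
The second terms in $\cW_i$ sum to zero. By Proposition \ref{PROP:LWP1}, we may test the equation with $w_t$ and with $Dw$. This gives
\begin{gather}
E(w)(T)+\sum_i\cD_i=E(w)(t_0)+\sum_i\cW_i+\int_\cS w_t\,\cL\Phi,\label{id1}\\
\begin{split}
\int_\cS\big(\G(\nb w)+\G(w)+\G(F(w),w)\big)&=\sum_i(\cD_i+\cW_i')+\int_\cS Dw\,\cL\Phi\\
&\quad-\Big[\int_{\T^2}\big(w_tDw+\tfrac12|\nb w|^2\big)dx\Big]_{t_0}^T.
\end{split}\label{id2}
\end{gather}
The second identity is the one from \cite{SZ}. We will estimate the work terms using the non-negative densities
\[
d=\G(w_t)+\G(\nb w)+\G(F(w),w)+\G(v_t)+\G(\nb v),\qquad e=\tfrac12w_t^2+\tfrac1{p+1}|w|^{p+1}.
\]

\subsection{Estimates on a general patch}\label{SUBSEC:gen}

In Subsections \ref{SUBSEC:gen}--\ref{SUBSEC:fric}, we fix $i$, take $r=r_i$ in \eqref{scales}, and \emph{work in rescaled variables}. Each of the functions $g=v,w,\Psi,\Phi,Z,\Xi_0$ is replaced by $A^{-1}g(z_i+z/N)$, with no change of name. For $\z=\z_i$, $\Xi$, and $Z_k$, the prefactors are $1$, $NA^{-1}$, and $A^{-k}$. For $\cN=\cN(v)$ and $R_j$, the prefactor is $A^{-p}$. Thus
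\begin{equation}\label{resc}
v_{tt}+Dv_t-\Delta v+N^{-2}v+\cN=0.
\end{equation}
The densities $d$ and $e$ are computed from the rescaled functions. The original values of $\cD_i$, $\cW_i$, $\cW_i'$, $\iint d$, and $\int e\,dx$ are $A^2$ times the rescaled ones. For $\iint e$, the factor is $A^2/N$.

The sets $Q_i$ and $Q_i'$ become $Q=I\times B_L$ and $Q'=I'\times B'$, where $L\le|I|\le2L$ and $|I'|\sim L$. By \eqref{rho},
\begin{equation}\label{Lq}
\int_Q|v|^q\le L^3,\qquad\text{with equality if }r_i<r_0.
\end{equation}
We put
\[
\g^2=\eps^2+\int_Qd,\qquad\g_0^2=\int_{Q'}d,\qquad
\|g\|_X=\|g\|_{L^\infty_tH^1}+\|g\|_{L^2_tH^{3/2}}+\|g_t\|_{L^2_tH^{1/2}}.
\]

We write $a\lea b$ if $a\les L^Cb$, and we denote by $\fe$ any quantity that is $\lea N^{-c}$. Here the exponents $C,c>0$ depend only on $p$ and $\kk$, and not on $\theta$. Only finitely many such exponents occur, and $L\le N^\theta$. We fix $\theta$ so small that always $\fe\les L^{-2}$. Then $\fe\le L^{-1}$ once $r_0$ is small. By dilation, the Sobolev, Poincar\'e, and trace inequalities hold on $Q$ and $Q'$ with constants $\lea1$.

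Let $\|H\|_\cM$ be the least constant such that
\[
\Big|\int H(t)gh\,dx\Big|\le\|H\|_\cM\|g\|_{H^{1/2}(B')}\|h\|_{H^{1/2}(B')}
\]
for all $t\in I'$, all $g$, and all $h$ supported in $B_{L/4}$. This norm is controlled by the norm of $L^\infty(Q')$ and, by \eqref{prod}, by that of $L^\infty_t\cC^{-s}$ for $0<s<\frac12$. Functions that are bounded in $C^1$ act on it as bounded multipliers. Dilation by $N$ increases the $\cC^{-s}$-norm by a factor $O(N^s)$. Hence Lemmas \ref{LEM:Psi} and \ref{LEM:Phi} give
\begin{equation}\label{noise}
\begin{gathered}
|\Phi|\le\fe,\qquad|\partial^m\Phi|\les_m\eps L^{\mu-|m|}\quad(|m|\ge1),\qquad N|\Xi_0|+|\Xi|\les\eps L^{1+\mu},\\
\|\nb_{t,x}\Xi\|_\cM\les\eps L^\mu,\qquad\|Z_k\|_\cM\les(\eps L^\mu)^k.
\end{gathered}
\end{equation}
The pointwise bounds hold on the part of $Q$ where $|t|,|x|<3L/4$.

\begin{lemma}\label{LEM:rough}
On every patch,
\begin{gather}
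\|\wt v\|_{X(Q)}+\|\wt w\|_{X(Q')}\lea\g+\|\wt w\|_{L^2(Q')}\lea\g+\g^{\frac2{p+1}},\label{r1}\\
\|\z R_j\|_{L^2_tH^{-1/2}}\lea\eps^j(1+\g)\qquad(0\le j\le3),\label{r2}\\
\|\bar v''\|_{L^2(I')}\lea1+\g,\qquad|\cW_i|+|\cW_i'|\lea\eps(1+\g)^2.\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\|\wt v_t\|_{L^2_tH^{1/2}(Q)}\lea\g$. Integrating in time and using \eqref{noise}, we get
\[
\sup_{t\in I}\|\wt v(t)\|_{L^2(B')}\lea\g+\|\wt w\|_{L^2(Q')}.
\]
The quantity $\int_{B_L}\G(\nb v)$ controls the squared $H^{3/2}(B_L)$-norm of $v$ modulo affine functions, and the $L^2(B')$-norm controls the affine part. Together with the embedding $L^2_tH^{3/2}\cap H^1_tH^{1/2}\subset L^\infty_tH^1$ and \eqref{noise}, this proves the first inequality in \eqref{r1}. The second follows from \eqref{mono} and H\"older's inequality. We also have
\begin{equation}\label{r4}
\big\|[w]\big\|_{L^2(I')}\lea1+\g.
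\end{equation}
Indeed, the part $|y|\le1$ of $\G(w)$ is controlled by $\nb w=\nb\wt v+\nb\Phi$, and the part $|y|>1$ is $O(\G(F(w),w)^{2/(p+1)})$ by \eqref{mono}.

On $Q'$, we have $\|w\|_{L^{6p}}\lea1$ by \eqref{Lq}. We also have $\|\nb w\|_{L^3}\lea1+\g$, since $L^\infty_tL^2\cap L^2_tL^4\subset L^3_{t,x}$. By H\"older's inequality,
\[
\|F^{(k)}(w)\|_{L^2_tH^1(Q')}\lea1+\g
\]
for $k\le2$, and for all $k$ in the singular case. With \eqref{noise}, this proves \eqref{r2} in the singular case. In the regular case, \eqref{r2} follows from Taylor's bound $|R_j|\les(1+|w|)^p|Z|^j$. The proof applies with any bump in place of $\z$.

By \eqref{loc1}, $|\overline{Dg}|\les[g]$ and $|\overline{\Delta g}|\les[\nb g]$. Averaging \eqref{resc} in space, we therefore get
\begin{equation}\label{mean}
\|\bar v''+\overline\cN\|_{L^2(I)}\lea\g+N^{-2}.
\end{equation}
Combined with \eqref{r2} for $j=0$, this proves the first bound in \eqref{r3}. Since $\|\bar v\|_{L^q(I)}\lea1$, it follows that $\|\bar v'\|_{L^\infty(I')}\lea1+\g$. Now \eqref{r1}, \eqref{loc2}, and \eqref{r4} give
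\[
\|w_t\|_{L^2_tH^{1/2}(Q')}+\|\z Dw\|_{L^2_tH^{1/2}}\lea1+\g.
\]
The second bound in \eqref{r3} follows from \eqref{r2} and \eqref{noise}.
\end{proof}

\subsection{Calm patches}

We call the patch \emph{calm} if $r_i<r_0$ and $\int_Qd\le\eps^{1/2}$. On a calm patch, $\eps\le\g\le\fe$.

\begin{lemma}\label{LEM:calm}
On a calm patch, there is a solution $a$ of $a''+F(a)=0$, with energy in a fixed compact subset of $(0,\infty)$, such that $\|w-a\|_{X(Q')}+\|\bar w-a\|_{C^1(I')}\le\fe$. Moreover,
\begin{equation}\label{c1}
\big\|[w]\big\|_{L^2(I')}\les\g_0,\qquad\|\wt w\|_{X(Q')}\lea\g,\qquad\inf_{t\in I'}\int_{B'}e\,dx\gtrsim1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{r1}, $\|\wt v\|_{X(Q)}\le\fe$. The equality in \eqref{Lq} then gives $\int_I|\bar v|^q\,dt\sim L$. On $I$, we have
\[
|\overline\cN-F(\bar v)|\le\fe\,(1+|\bar v|)^{p-1}.
\]
Here we use that the rescaled $\Psi$ is $O(A^{-1})$ in the regular case. In the singular case, we use \eqref{prod} and the fact that the rescaled Wick powers of positive order are $\lea\eps$ in $\cC^{p(\kk-\dl)}$. By \eqref{mean}, the function $h=\bar v''+F(\bar v)$ therefore satisfies $\|h\|_{L^1(I)}\le\fe$.

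Let $H=\frac12(\bar v')^2+\frac1{p+1}|\bar v|^{p+1}$. Since $|H'|\le\sqrt{2H}\,|h|$, the function $\sqrt H$ varies by at most $\fe$ on $I$. We have $H\gtrsim1$, because $\sup_I|\bar v|\gtrsim1$. On some unit interval, $\|\bar v\|_{L^q}\les1$ and hence $\|\bar v''\|_{L^1}\les1$. This gives $H\les1$.

Let $a$ be the exact solution with the same data as $\bar v$ at $t=0$. The linearization of the equation at any non-zero solution $a$ has the independent solutions $a'$ and $\frac2{p-1}a+ta'$. Thus, at energies of order one, the differential of the time-$t$ flow is $O(1+|t|)$. The nonlinear variation of constants formula gives $\|\bar v-a\|_{C^1(I)}\les L\|h\|_{L^1}\le\fe$. The first assertion follows from \eqref{noise} and \eqref{r1}. The last bound in \eqref{c1} follows by Jensen's inequality.

The zeros of $a$ are simple, and $\|w-a\|_{L^2_tL^\infty(Q')}\le\fe$. Hence, in each unit subinterval of $I'$, we have $\inf_{B'}|w(t)|\gtrsim1$ for at least half of the times. At those times, $[w]^2\les\int_{B'}\G(F(w),w)$ by \eqref{mono}. Since $[\,\cdot\,]$ is a seminorm, we also have $|\dt[w]|\le[w_t]$. Summing over unit intervals proves the first bound in \eqref{c1}. The second follows from \eqref{loc1} and \eqref{r1}.
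\end{proof}

From now on, $V=F'(a)$.

\begin{lemma}\label{LEM:quad}
On a calm patch, we have
\begin{gather}
\cW_i=-\iint(V\wt w)_t\dv(\z^2\Xi)-\frac12\iint\z^2V'Z_2-\iint\z^2F'(w)w_t\,\Xi_0+O(\fe\g^2),\label{q1}\\
\cW_i'=-\iint\z^2VZ\,Dw+O(\fe\g^2),\label{q2}\\
\big\|\z\big(\cN-F(\bar w)-V\wt w-VZ\big)\big\|_{L^2_tH^{-1/2}}\le\fe\g.\label{q3}
\end{gather}
If $\al\le0$, then $|\cW_i|+|\cW_i'|\le\fe\,(N^{-1}+\int_Qd)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{LEM:calm}, the local Lipschitz continuity of $F''$, and H\"older's inequality $L^6\cdot L^2\subset L^{3/2}$. They show that, in $L^\infty_tW^{1,3/2}(Q')\subset L^\infty_tH^{1/2}(Q')$,
\[
F^{(k)}(w)-F^{(k)}(a)=O(\fe)\quad(k=1,2),\qquad
(F'(w)-F'(\bar w))\bar w'-V'\wt w=O(\fe\g).
\]
Similarly, $F(w)-F(\bar w)-V\wt w=O(\fe\g)$ in $L^2(Q')$. With \eqref{noise} and \eqref{r2}, this proves \eqref{q3}. It also proves \eqref{q2}, since $\|\z Dw\|_{L^2_tH^{1/2}}\les\g_0$ by \eqref{loc2} and \eqref{c1}.

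Next, the definition of $\cW_i$ can be rewritten as
\[
\cW_i=-\iint F'(w)w_t\big(\dv(\z^2\Xi)+\z^2\Xi_0\big)-\frac12\iint\z^2F''(w)w_tZ_2-\iint\z^2R_3w_t.
\]
The last term is $\lea\eps^3$. In the middle term, $F''(w)w_t$ may be replaced by $V'=F''(a)a'$ with an error $\fe\eps^2$. In the first term, write
\[
F'(w)w_t=F'(\bar w)\bar w'+(V\wt w)_t+(F'(w)-V)\wt w_t+\big((F'(w)-F'(\bar w))\bar w'-V'\wt w\big).
\]
The first summand does not depend on $x$, so its integral against $\dv(\z^2\Xi)$ vanishes. The last two summands contribute $O(\fe\eps\g)$, since $\|\dv(\z^2\Xi)\|_\cM\lea\eps$. This proves \eqref{q1}.

If $\al\le0$, then $N^{-1}\le\eps\le N^{-\frac12-c}$ by \eqref{kappa}. Thus \eqref{q1} and \eqref{q2} give $|\cW_i|+|\cW_i'|\lea\eps\g$, which implies the last claim.
\end{proof}

\subsection{The friction estimate}\label{SUBSEC:fric}

We call a calm patch \emph{good} if $\al>0$ and $Q_i'$ meets neither $\{t=t_0\}$ nor $\{t=T\}$. In this case $I'=(-L/2,L/2)$ and $\Xi_0=0$. Put
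\[
\ld=\eps L^{3/2}.
\]

\begin{proposition}\label{PROP:fric}
There are $c_*,C_*>0$ with the following property. Given $\sigma>0$, if $r_0$ is small enough, then on every good patch
\begin{align}
|\cW_i|+|\cW_i'|&\le C_*\ld\g_0+\ld^2+\sigma\g_0^2+L^{-1}\int_Qd,\label{f1}\\
\cW_i-\cD_i&\le-c_*\ld^2+\sigma\g_0^2+L^{-1}\int_Qd.\label{f2}
\end{align}
\end{proposition}

\begin{proof}
Fix $M\ge2$. We write $o(1)$ for a quantity tending to zero as $L\to\infty$ with $M$ fixed, uniformly over good patches. We write $\cE$ for any bound of the form $o(1)(\ld+\g_0)+C_M\fe\g$. A quantity is \emph{negligible} if it is bounded by $o(1)(\ld^2+\g_0^2)+C_M\fe\g^2$. Note that $\ld\cE$ is negligible.

Write the rescaled $\Psi$ as $\eps\psi$, and index its Littlewood--Paley pieces $\psi_k$ by $k=K/N$. Lemma \ref{LEM:Psi} becomes
\begin{gather}
\|\partial^m\psi_k\|_{L^\infty}\les L^\eta k^{|m|-\kk+\dl},\qquad\|\nb_{t,x}\psi\|_{L^\infty_t\cC^{-3/2}}\les L^\eta,\label{n1}\\
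\Big|\int\chi\,(H-\E H)\,dx\Big|\les L^{1+2\eta}\,\frac{k^{|m|-\kk+\dl}(k')^{|m'|-\kk+\dl}}{k+k'}.\label{n2}
\end{gather}
Here $H=\partial^m\psi_k(t,x)\,\partial^{m'}\psi_{k'}(t',x+h)$, and $\chi$ is any translate of a bump. Expectations are always computed with $z_i$, $N$, and $a$ treated as deterministic parameters. This is legitimate because Lemma \ref{LEM:Psi} holds for all values of the parameters at once.

Let $W=\z\wt w$. By Lemma \ref{LEM:loc} and \eqref{c1},
\begin{equation}\label{W}
\big\|\|W\|_*\big\|_{L^2_t}\les\g_0,\qquad\|W\|_{L^2_tH^{1/2}}+\|\wt w\|_{L^2_tH^{1/2}(Q')}\les L^{1/2}\g_0.
\end{equation}

\medskip\noindent
\emph{Step 1: the term containing $Z_2$ is negligible.}
Let $\psi_>=\sum_{k>1/L}\psi_k$ and $h=\eps^{-1}Z-\psi_>$. By Lemma \ref{LEM:Phi} and \eqref{n1}, we have $|\partial^mh|\les L^{\mu-|m|}$ on $Q'$, provided that $\partial^m$ contains at most one time derivative. Here we use the definition of $h$ when $m=0$ in the regular case, and the formula $h=\sum_{k\le1/L}\psi_k-\eps^{-1}\Phi$ otherwise. We have
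\[
\eps^{-2}Z_2=h^2+b(t)+2h\psi_>+\sum_{k,k'>1/L}\big(\psi_k\psi_{k'}-\E\psi_k\psi_{k'}\big).
\]
In the regular case, $b=\E\psi_>^2$. In the singular case, $b$ is the finite sum over frequencies obtained from $\E\psi_>^2-\E\psi^2$. By \eqref{var} and \eqref{dvar}, $|b|\les L^{2\mu}$ and $|b'|\les N^{2\kk-1}\le L^{2\mu-1}$.

We claim that $P(t)=\eps^{-2}\int\z^2Z_2\,dx$ satisfies
\begin{equation}\label{slow}
|P(t)-P(t')|\les L^{1+2\mu}\qquad\text{for }|t-t'|\le1.
\end{equation}
For the contribution of $h^2+b$, this follows by differentiating in time. For that of $h\psi_>$, we integrate by parts twice in space to get
\[
\sum_{k>1/L}\Big|\dt\int\z^2h\psi_k\,dx\Big|\les\sum_{k>1/L}L^{2+\mu}(kL)^{-2}L^\eta k^{1-\kk+\dl}\les L^{1+2\mu}.
\]
In the double sum, we apply \eqref{n2} directly if $k+k'\ge1$, and after differentiating in time otherwise. The total increment is at most a constant times
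\[
L^{1+2\eta}\sum_{k,k'>1/L}(kk')^{\dl-\kk}\min\big(1,(k+k')^{-1}\big)\les L^{1+2\mu}.
\]
This proves \eqref{slow}. The support of $P$ is covered by $O(L)$ periods of $V$, and $V'$ has integral zero over each of them. Hence $|\iint\z^2V'Z_2|\les\eps^2L^{2+2\mu}=o(1)\ld^2$.

\medskip\noindent
\emph{Step 2: the size of the work terms.}
By \eqref{noise}, we have, in $L^2_tH^{-1/2}$,
\begin{equation}\label{lower}
\dt\dv(\z^2\Xi)=\eps\z^2\psi_t+O(\ld L^{\mu-1}),\qquad\nb(\z Z)=\eps\z\nb\psi+O(\ld L^{\mu-1}).
\end{equation}
Indeed, each remaining term contains a derivative of $\z$ or of $\Phi$. In \eqref{q1}, we integrate by parts in time. In \eqref{q2}, we use \eqref{loc1} to replace $\z Dw$ by $DW=-\dv\nb D^{-1}W$, and then integrate by parts in space. By \eqref{W} and \eqref{lower}, the errors are $O(L^{\mu-1/2}\ld\g_0)$. Thus, up to negligible terms,
\begin{equation}\label{main}
\cW_i=\eps\iint VW\z\psi_t,\qquad\cW_i'=-\eps\iint V\z\nb\psi\cdot\nb D^{-1}W.
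\end{equation}

Let $\partial$ be any first order space-time derivative and let $c_1=\frac12-|\kk|$. We claim that, for each $t$ and each $g\in H^{3/2}(\R^2)$,
\begin{equation}\label{pair}
\Big|\int g\z\,\partial\psi\,dx\Big|\les L\|g\|_*,\qquad
\Big|\int g\z\,(1-\Pi^2)\partial\psi\,dx\Big|\les(M^{-c_1}+L^{-\eta})L\|g\|_*,
\end{equation}
with constants independent of $M$. By \eqref{var} and \eqref{n2},
\begin{equation}\label{L2loc}
\sup_x\|\partial\psi_k(t)\|_{L^2(x+B_L)}\les Lk^{1-\kk}\qquad\text{for }k\ge L^{-1/2}.
\end{equation}
For smaller $k$, \eqref{n1} gives the same bound with an extra factor $L^\eta$.

We can write $\partial\psi_k=\phi_k*\partial\psi_k$, where $\phi_k=k^2\phi(k\,\cdot)$ and $\phi$ is an even Schwartz function with integral zero. Put $g_1=\z g$. By scaling and the embedding $\dot H^{1/2}\subset L^4$, we have $\|g_1\|_*\les\|g\|_*$. Moreover,
\[
\int g_1\,\partial\psi_k\,dx=\frac12\iint\phi_k(y)\big(g_1(x+y)+g_1(x-y)-2g_1(x)\big)\partial\psi_k(x)\,dx\,dy.
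\]
The second difference is supported in three balls of radius $L$. Its $L^2$-norm is $O(\min(|y|^{1/2},|y|^{3/2})\|g\|_*)$. Hence the integral is
\[
O\big(L\min(k^{\frac12-\kk},k^{-\frac12-\kk})\|g\|_*\big),
\]
with an extra factor $L^\eta$ if $k<L^{-1/2}$. The frequencies $k<L^{-1/2}$ contribute $O(L^{1-\eta}\|g\|_*)$ in total. Summing in $k$ proves the first bound in \eqref{pair}. The second follows in the same way, since $1-\Pi^2$ preserves \eqref{L2loc} and annihilates $\psi_k$ when $C/M\le k\le M/C$.

Now \eqref{f1} follows from \eqref{main}, \eqref{pair}, and \eqref{W}. We also use \eqref{comm} and \eqref{n1} to move one factor $\Pi$ onto $W$, at a cost $O_M(L^{\eta-1/2}\ld\g_0)$. This gives
\begin{equation}\label{mid}
\cW_i\le\eps\iint V\,(\Pi W)\,\z\,\Pi\psi_t+CM^{-c_1}\ld\g_0+\text{negligible terms},
\end{equation}
where $C$ is independent of $M$.

\medskip\noindent
\emph{Step 3: identification of $\Pi W$.}
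Until the last paragraph of the proof, constants may depend on $M$. For $|t|\le L/4$, let
\[
y(t)=-\int_{-L/4}^tG(t,s,D)V(s)\Pi\psi(s)\,ds.
\]
We claim that, in $L^2((-L/4,L/4)\times\R^2)$,
\begin{equation}\label{ident}
\|\Pi W-\eps\z y\|_{L^2}+\|D^{1/2}\Pi W_t-\eps\z D^{1/2}y_t\|_{L^2}\le\cE.
\end{equation}
Let $\mathcal P=\dt^2+D\dt-\Delta+V$. We have
\[
\mathcal P(\z\wt v)-\z\mathcal P\wt v=(\z_{tt}+\Delta\z)\wt v+2\z_t\wt v_t-2\dv(\wt v\nb\z)+D(\z_t\wt v)+\big(D(\z\wt v_t)-\z Dv_t\big).
\]
By \eqref{loc1}, \eqref{W}, and \eqref{noise}, $\|\wt v\|_{L^2(Q')}+\|\wt v_t\|_{L^2(Q')}\les L^{1/2}\g_0+L^\mu\ld$. After applying $\Pi$, the right side is therefore $O(\cE)$ in $L^2$; for its last term we use \eqref{loc1}. By \eqref{resc} and \eqref{q3},
\[
\z\mathcal P\wt v=-V\z Z-V\z\wt\Phi-\z\big(\bar v''+N^{-2}\bar v+F(\bar w)\big)+O(\fe\g)\qquad\text{in }L^2_tH^{-1/2}.
\]
The expression in parentheses depends only on $t$, and it is $\lea1$ in $L^2(I')$ by \eqref{r3}. The functions $\z$, $\z\wt\Phi$, and $(\z\wt\Phi)_t$ are smooth on the scale $L$. Hence their images under $\Pi$ are $O(L^{-n})$ in $L^2_x$ for every $n$, and they contribute only $O(\eps)$. Applying $\Pi\Delta^{-1}\dv$ to the second formula in \eqref{lower}, we conclude that
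\[
\mathcal P\,\Pi(\z\wt v)=-\eps V\,\Pi\Delta^{-1}\dv(\z\nb\psi)+O(\cE)\qquad\text{in }L^2.
\]

The function $\z\wt v=W-\z\wt\Phi$ vanishes for $t\le-L/8$. We apply Duhamel's formula, and we estimate the error by Lemma \ref{LEM:Hill}, Plancherel's theorem, and Young's inequality. For $l=0,1$, this gives
\[
D^{l/2}\dt^l\Pi W(t)=-\eps\int_{-L/4}^t\mathcal T^l_{t,s}\big(\z(s)\nb\psi(s)\big)\,ds+O(\cE)\qquad\text{in }L^2,
\]
where $\mathcal T^l_{t,s}=V(s)D^{l/2}\dt^lG(t,s,D)\Pi\Delta^{-1}\dv$. By Lemma \ref{LEM:Hill}, the kernel of $\mathcal T^l_{t,s}$ is $O(e^{-c(t-s)})$ in every Schwartz norm. Hence \eqref{comm} and \eqref{n1} give
\[
\big\|\mathcal T^l_{t,s}\big(\z(s)\nb\psi(s)\big)-\z(t)\mathcal T^l_{t,s}\nb\psi(s)\big\|_{L^2_x}\les L^\eta(1+t-s)e^{-c(t-s)}.
\]
The resulting error is $O(\eps L^{\eta+1/2})=o(1)\ld$. This proves \eqref{ident}.

\medskip\noindent
\emph{Step 4: the sign.}
By \eqref{L2loc} and Lemma \ref{LEM:Hill}, both $\eps\z\Pi\psi_t$ and $\eps\z D^{1/2}y_t$ are $O(\ld)$ in $L^2$. Since $W_t=\z\wt w_t+\z_t\wt w$, the bounds \eqref{loc3}, \eqref{W}, and \eqref{ident} give
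$\eps\|\z D^{1/2}y_t\|_{L^2}\le\cD_i^{1/2}+\cE$. Combining this with \eqref{mid} and \eqref{ident}, we obtain
\begin{equation}\label{bal}
\cW_i-\cD_i\le-\eps^2\iint\z^2\big(|D^{1/2}y_t|^2-Vy\,\Pi\psi_t\big)+CM^{-c_1}\ld\g_0+\text{negligible terms},
\end{equation}
with $C$ as in \eqref{mid}.

For fixed $t$, each of $y$, $D^{1/2}y_t$, and $\Pi\psi_t$ is a superposition of space-time translates of $\psi_k$ and $\dt\psi_k$ with $k\sim_M1$. By Lemma \ref{LEM:Hill}, the total mass of the superposition is $O(1)$. By \eqref{n2}, we may therefore replace the quadratic expression in \eqref{bal} by its expectation. The total error is $O(\eps^2L^{2+2\eta})=o(1)\ld^2$.

We now compute this expectation. Since $\kk+\al=\frac12$, the covariance of $\psi$ is
\[
\E\,\psi(t,x)\psi(t',x')=N^{-2}\sum_{n\in2\pi\Z^2}C_N(t,t',|n|/N)\,e^{in\cdot(x-x')/N}.
\]
Here $C_N(\cdot,\cdot,k)$ is the covariance of the solution of
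\[
X''+kX'+(k^2+N^{-2})X=k^\al\dot B
\]
started from rest at a time not later than $-Nt_0$. As $N\to\infty$, $C_N$ and $\dt C_N$ converge to the corresponding quantities for the stationary process $X_0$ in \eqref{defj}. The convergence is uniform for $|t|,|t'|\le L/4$ and $k\in[1/M,2M]$. For $|t|\le L/8$, Lemma \ref{LEM:Hill} then allows us to replace the lower limit $-L/4$ in the definition of $y$ by $-\infty$. The sum over $n$ is a Riemann sum of an equicontinuous family of functions. Thus, uniformly for $|t|\le L/8$,
\[
\E\big(|D^{1/2}y_t|^2-Vy\,\Pi\psi_t\big)=J(t)+o(1),\qquad J(t)=\frac1{2\pi}\int_0^\infty\varpi(k)^2j(t,k)\,k\,dk.
\]

By Lemma \ref{LEM:fric}, and since $\varpi=1$ on $[1,2]$,
\[
\av J\ge\frac1{2\pi}\int_1^2\av j(\cdot,k)\,k\,dk\ge c>0.
\]
By compactness, $c$ is independent of $a$, and it is clearly independent of $M$. The function $t\mapsto\int\z^2dx$ has derivative $O(L)$, and $\iint\z^2\gtrsim L^3$. It follows that
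\[
\iint\z^2J=(\av J)\iint\z^2+O(L^2)\ge(2c_*-o(1))L^3,
\]
with $c_*>0$ independent of $M$.

We have shown that $\cW_i-\cD_i\le-2c_*\ld^2+CM^{-c_1}\ld\g_0$ up to negligible terms, with $C$ independent of $M$. Choosing first $M$ large and then $r_0$ small, we obtain \eqref{f2}.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:E}}

We return to the original variables. Suppose that the patch $Q_i$ is not good. We claim that
\begin{equation}\label{bad}
|\cW_i|+|\cW_i'|+r_i^{2(\kk-\dl)}\les L_i^{-1}\Big(A_i^2\mathbf 1_{r_i=r_0}+\int_{Q_i}(d+e)+\sum_{\tau\in\{t_0,T\}}\int_{Q_i\cap\{t=\tau\}}e\,dx\Big).
\end{equation}
To see this, divide by $A_i^2$. The term $r_i^{2(\kk-\dl)}$ becomes at most $\eps^2L$. By \eqref{r3}, the left side is then $\lea\eps(1+\int_Qd)$. There are four cases.
\begin{itemize}
\item If $r_i=r_0$, the claim follows at once.
\item If $r_i<r_0$ and the patch is not calm, we use $\eps\le\eps^{1/2}\int_Qd$.
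\item If the patch is calm and $Q_i'$ meets $\{t=t_0\}$ or $\{t=T\}$, we use the lower bound for $e$ in \eqref{c1} at that time.
\item If the patch is calm and $\al\le0$, we use the last claim of Lemma \ref{LEM:quad}, the bound $\eps^2L\le\fe N^{-1}$, and the lower bound for $e$ integrated in time.
\end{itemize}

Now put
\begin{gather*}
\cD=\int_\cS d,\qquad\cF=\sum_{Q_i\text{ good}}A_i^2\ld_i^2,\qquad\cK=E(w)(T)+\cD+\cF,\\
\cB=E(w)(t_0)+\int_{t_0}^TE(w)\,dt,\qquad
\mathrm{Err}=(\sigma+r_0^{\theta/2})(\cK+\cB)+C(r_0).
\end{gather*}
All these quantities are finite. Here $C(r_0)$ denotes a constant independent of $T$. It accounts for the patches with $r_i=r_0$, whose number is $O(r_0^{-3})$.

We sum \eqref{bad}, \eqref{f1}, and \eqref{f2} with the help of \eqref{overlap}. On good patches we also use $r_i^{2(\kk-\dl)}\le L_i^{-2}A_i^2\ld_i^2$. With constants independent of $\sigma$, we obtain
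\begin{gather}
\cR\les r_0^\theta(\cK+\cB)+C(r_0),\label{s1}\\
\sum_i(|\cW_i|+|\cW_i'|)\les(\cF\cD)^{1/2}+\cF+\mathrm{Err},\label{s2}\\
\sum_i(\cW_i-\cD_i)\le-c_*\cF+C\,\mathrm{Err}.\label{s3}
\end{gather}
By \eqref{Rbd} and \eqref{s1}, the terms containing $\cL\Phi$ in \eqref{id1} and \eqref{id2} are $O(\cR^{1/2}(\cD+\cB)^{1/2})=O(\mathrm{Err})$. Also by \eqref{Rbd}, the integral of the last two terms of $d$ is controlled by that of the first two and by $\cR$. Therefore \eqref{id1}, \eqref{id2}, \eqref{s2}, and Young's inequality give
\[
\cK\les\cF+\cB+\mathrm{Err}.
\]
On the other hand, \eqref{id1} and \eqref{s3} give
\[
c_*\cF\le\cB+C\,\mathrm{Err}.
\]
We choose $\sigma$ and then $r_0$ small enough to absorb the term $\cK$ in $\mathrm{Err}$. This yields
\[
\cK\les\cB+C(r_0),\qquad\cR\les r_0^\theta\cB+C(r_0).
\]

Finally, let $\cB_v$ be defined as $\cB$, with $v$ in place of $w$. By \eqref{Rbd}, we have $\cB\les\cB_v+\cR$ and $E(v)(T)\les\cK+\cR$. For small $r_0$, it follows that $\cB\les\cB_v+C(r_0)$, and hence $E(v)(T)\les\cB_v+C(r_0)$. The choice of $r_0$ does not depend on $T$, so this is \eqref{goal}. The proofs of Proposition \ref{PROP:E} and of Theorems \ref{THM:1} and \ref{THM:2} are complete. \qed

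\appendix

\section{Ill-posedness of the cubic equation in $\cH^0$}\label{SEC:A}

We show that the pair $(p,s)=(3,0)$ cannot be included in Theorem \ref{THM:1}.

\begin{proposition}
Let $p=3$ and $\al<\frac12$. Almost surely, for every $\eps>0$ there are smooth data with $\|(u_0,u_1)\|_{\cH^0}\le\eps$ and a time $t\in(0,\eps)$ such that $\|\dt v(t)\|_{H^{-1}}\ge\eps^{-1}$. The same holds for the equation without noise.
\end{proposition}

\begin{proof}
We may assume that $\eps\le1$. Take $0\le\phi\in C_c^\infty(B_{1/4})$ with $\|\phi\|_{L^2}=1$. Let $u_0$ be the periodization of $\eps N\phi(Nx)$, and let $u_1=0$. Then $\|u_0\|_{L^2}=\eps$ and $\|u_0\|_{L^3}^3\sim\eps^3N$. Put $t_N=\tau/N$, where $\tau>0$ is a small constant.

For $t\le t_N$, the free solution differs from $u_0$ in $H^{1/3}\subset L^3$ by $O(t\|u_0\|_{H^{4/3}})=O(\tau\|u_0\|_{L^3})$. By \eqref{Sch}, the Duhamel term is $O(t^{2/3}\sup_{t'\le t}\|u(t')\|_{L^3}^3)$ in $L^3$, and $t_N^{2/3}\|u_0\|_{L^3}^2\les\tau^{2/3}$. Since $\Psi$ is bounded, a continuity argument gives
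\[
\sup_{t\le t_N}\|u(t)-u_0\|_{L^3}\le\tfrac1{100}\|u_0\|_{L^3}
\]
for large $N$. Hence $\|u(t)^3-u_0^3\|_{L^1}\le\frac1{10}\|u_0\|_{L^3}^3$ on $[0,t_N]$.

Let $|n|\le\sqrt N$ and $t\le t_N$. As $N\to\infty$, the symbol of $\dt S(t)$ at $n$ is $1+o(1)$, and $\widehat{u_0^3}(n)=(1+o(1))\|u_0\|_{L^3}^3$. The free solution contributes $O(\jb n/N)=o(1)$ to $\dt\widehat v(t,n)$. Therefore, for large $N$,
\[
|\dt\widehat v(t_N,n)|\ge\tfrac12t_N\|u_0\|_{L^3}^3\gtrsim\tau\eps^3.
\]
Summing over $|n|\le\sqrt N$, we get $\|\dt v(t_N)\|_{H^{-1}}\gtrsim\tau\eps^3\sqrt{\log N}$, which tends to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{BT} N.~Burq, N.~Tzvetkov, \emph{Probabilistic well-posedness for the cubic wave equation}, J. Eur. Math. Soc. 16 (2014), 1--30.

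\bibitem{DPD} G.~Da Prato, A.~Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. 31 (2003), 1900--1916.

\bibitem{dRO} P.~de Roubin, M.~Okamoto, \emph{Norm inflation for the viscous nonlinear wave equation}, arXiv:2308.07740.

\bibitem{GKO} M.~Gubinelli, H.~Koch, T.~Oh, \emph{Renormalization of the two-dimensional stochastic nonlinear wave equations}, Trans. Amer. Math. Soc. 370 (2018), 7335--7359.

\bibitem{Hai} M.~Hairer, \emph{How hot can a heat bath get?}, Comm. Math. Phys. 292 (2009), 131--177.

\bibitem{HM} M.~Hairer, J.\,C.~Mattingly, \emph{Slow energy dissipation in anharmonic oscillator chains}, Comm. Pure Appl. Math. 62 (2009), 999--1032.

\bibitem{KC1} J.~Kuan, S.~\v Cani\'c, \emph{Deterministic ill-posedness and probabilistic well-posedness of the viscous nonlinear wave equation describing fluid-structure interaction}, Trans. Amer. Math. Soc. 374 (2021), 5925--5994.

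\bibitem{KC2} J.~Kuan, S.~\v Cani\'c, \emph{A stochastically perturbed fluid-structure interaction problem modeled by a stochastic viscous wave equation}, J. Differential Equations 310 (2022), 45--98.

\bibitem{KOC} J.~Kuan, T.~Oh, S.~\v Cani\'c, \emph{Probabilistic global well-posedness for a viscous nonlinear wave equation modeling fluid-structure interaction}, Appl. Anal. 101 (2022), 4349--4373.

\bibitem{Lat} M.~Latocca, \emph{Almost sure existence of global solutions for supercritical semilinear wave equations}, J. Differential Equations 273 (2021), 83--121.

\bibitem{Liu} R.~Liu, \emph{Global well-posedness of the two-dimensional stochastic viscous nonlinear wave equations}, arXiv:2203.15393.

\bibitem{LO} R.~Liu, T.~Oh, \emph{On the two-dimensional singular stochastic viscous nonlinear wave equations}, C. R. Math. Acad. Sci. Paris 360 (2022), 1227--1248; arXiv:2106.11806.

\bibitem{McK} H.\,P.~McKean, \emph{Statistical mechanics of nonlinear wave equations. IV. Cubic Schr\"odinger}, Comm. Math. Phys. 168 (1995), 479--491.

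\bibitem{OP} T.~Oh, O.~Pocovnicu, \emph{Probabilistic global well-posedness of the energy-critical defocusing quintic nonlinear wave equation on $\R^3$}, J. Math. Pures Appl. 105 (2016), 342--366.

\bibitem{SZ} A.~Savostianov, S.~Zelik, \emph{Smooth attractors for the quintic wave equations with fractional damping}, Asymptot. Anal. 87 (2014), 191--221; arXiv:1306.2294.

\bibitem{Shen} Z.~Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem{Wei} F.\,B.~Weissler, \emph{Local existence and nonexistence for semilinear parabolic equations in $L^p$}, Indiana Univ. Math. J. 29 (1980), 79--102.

\end{thebibliography}
\end{document}
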